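\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{external}[theorem]{External result}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ep}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\rate}{\mathfrak R}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A Short Proof of the Minimax Rate for Transport-Growth Pairs\\ in Unbalanced Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

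\begin{abstract}
Unbalanced optimal transport both moves and rescales mass, so its solution consists of a transport map and a growth map. For the quadratic cost with Kullback-Leibler penalties, Ponnoprat, Isobe and Imaizumi showed that a kernel plug-in estimator of this pair is minimax optimal up to a logarithmic factor. We give a short proof of their theorem, for the same estimator and with no added assumption. For the upper bound, we compare the optimality conditions of the true and the estimated problem. This bounds the $H^1$ error of the potentials by the $H^{-1}$ error of the densities, with no Wasserstein distance and no stability theory for the optimal value. For the lower bound, we test one explicit family of hypotheses against Haar functions. This treats both maps in every dimension, and it also closes the logarithmic gap: the minimax rate in dimension two is $(\log n)/n$.
\end{abstract}

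\section{Introduction}

\subsection{Background}

The estimation of a smooth optimal transport (OT) map from samples is well understood. H\"utter and Rigollet \cite{HR} found the minimax rate up to logarithmic factors, and plug-in estimators were later shown to attain it \cite{MBNW,BM}. Unbalanced optimal transport (UOT) replaces the marginal constraints by penalties \cite{LMS,GGV}. Its solution has a second component, the growth map, which records where mass is created or destroyed.

Vacher and Vialard \cite{VV} obtained rates for UOT potentials. Ponnoprat, Isobe and Imaizumi \cite{PII} then determined the minimax rate for the transport-growth pair, up to a factor $\log n$ in dimension two. Their main result consists of an upper bound for a kernel-based estimator and a minimax lower bound \cite[Theorems~4 and~5]{PII}. We know of no other proof of it.

Their upper bound passes through three quantities. The risks are bounded by a duality gap. A stability theorem for the UOT value, which is their principal tool, bounds this gap by Wasserstein errors. The Benamou-Brenier formula then bounds those errors by $H^{-1}$ norms. Their lower bound uses two families of hypotheses, and for each it has to expand inverse maps and corrections to the total mass.

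\subsection{Our contribution}

We prove both bounds without these steps. Table~\ref{tab} compares the two proofs.
\begin{itemize}
\item \textbf{Upper bound from one identity:} Both maps are Lipschitz functions of the potential and its gradient, so it suffices to estimate the potential in $H^1$. The optimality conditions give this estimate directly (Proposition~\ref{prop:stab}).
\item \textbf{Lower bound from one family:} We keep the target uniform, so that the source density is explicit. We measure separation by Haar coefficients, which are unaffected by the normalization of the mass.
\item \textbf{Two by-products:} The lower bound matches the upper bound in every dimension, including $d=2$. The identity also gives a short proof of the nearest-neighbor bound \cite[Theorem~3]{PII}.
\end{itemize}
The only result on transport that the main proof quotes is duality (External result~\ref{ext}). No result of \cite{PII} is assumed. Appendix~\ref{app:related} credits the ideas that we borrow.

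\begin{table}[h]
\centering\small
\caption{Steps in the two proofs.}\label{tab}
\begin{tabularx}{\textwidth}{l>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X}
\toprule
Step & \cite{PII} & This paper\\
\midrule
Densities to maps & Duality gap, competitor plan, expansion of the UOT value, Benamou-Brenier & Identity \eqref{eq:identity} and $H^1$--$H^{-1}$ duality\\
Growth map & KL-Hellinger and transfer inequalities & One Lipschitz bound\\
Estimated masses & A second stability bound & A constant shift of the potential\\
Density estimation & Bias, variance, Bernstein & The same\\
Lower bound & Fano with a packing, and a two-point argument; inverse maps; mass corrections & Assouad with explicit densities\\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Notations}

The set $\Omega\subset\R^d$ is compact and convex, with nonempty interior and diameter $D$. We put $c(x,y)=\frac12\|x-y\|^2$ and $\varphi^c(y)=\min_{x\in\Omega}\{c(x,y)-\varphi(x)\}$. The marginals of a measure $\gamma$ on $\Omega^2$ are $\gamma_0$ and $\gamma_1$. We set $\KL(r\sigma\mid\sigma)=\int(r\log r-r+1)\,d\sigma$, and $\KL=\infty$ in the absence of absolute continuity. The inner product of $L^2=L^2(\Omega,dx)$ is $\langle\cdot,\cdot\rangle$, and
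\[
\|w\|_{H^1}^2=\|w\|_{L^2}^2+\|\nabla w\|_{L^2}^2,\qquad
\|f\|_{H^{-1}}=\sup\{\langle w,f\rangle: w\text{ Lipschitz},\ \|w\|_{H^1}\le1\}.
\]
With $k=\lceil s\rceil-1$, the $C^s$ norm is the sum of the sup norms of the derivatives of order at most $k$ and the $(s-k)$-H\"older seminorms of those of order $k$. The projection of $\R$ onto an interval $I$ is $\clip_I$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the parameters allowed in the statement being proved.

\section{Unbalanced optimal transport with quadratic cost}

\subsection{Transport formulations}

\paragraph{Kantorovich problem:} Let $\mu,\nu$ be nonzero finite positive measures on $\Omega$. The UOT problem and its dual are
\[
\inf_{\gamma}\Bigl\{\int c\,d\gamma+\KL(\gamma_0\mid\mu)+\KL(\gamma_1\mid\nu)\Bigr\},
\qquad
\sup_{\varphi,\psi}\Bigl\{\int(1-e^{-\varphi})\,d\mu+\int(1-e^{-\psi})\,d\nu\Bigr\}.
\]
Here the plan $\gamma$ is a finite positive measure on $\Omega^2$. The pair $(\varphi,\psi)$ must be \emph{feasible}: both functions are continuous and $\varphi(x)+\psi(y)\le c(x,y)$ on $\Omega^2$.

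\begin{external}[{Duality, \cite[Sections~3--4]{LMS}; see also \cite[Section~2]{GGV}}]\label{ext}
Both problems have optimizers, and their values agree. A plan $\gamma$ and a feasible pair $(\varphi,\psi)$ are both optimal if and only if
\begin{equation}\label{eq:opt}
\gamma_0=e^{-\varphi}\mu,\qquad \gamma_1=e^{-\psi}\nu,\qquad \varphi(x)+\psi(y)=c(x,y)\quad\gamma\text{-a.e.}
\end{equation}
\end{external}
In that case we call $(\gamma,\varphi,\psi)$ an \emph{optimal triple}.

\paragraph{Transport-growth pair:} If $\mu$ and $\nu$ have positive densities, the optimal pair $(\varphi_0,\psi_0)$ is unique and Lipschitz (Lemma~\ref{lem:basic}). The transport map and the growth map are
\begin{equation}\label{eq:pair}
T_0(x)=x-\nabla\varphi_0(x),\qquad \lambda_0(x)=\exp\bigl(-\varphi_0(x)+\tfrac14\|\nabla\varphi_0(x)\|^2\bigr).
\end{equation}
They solve the Monge form of the problem \cite{GGV}, but we need only these formulas.

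\subsection{Statistical estimation problem}

Write $\mu=M_\mu\bar\mu$ and $\nu=M_\nu\bar\nu$, where $\bar\mu=p\,dx$ and $\bar\nu=q\,dx$ are probability measures. The data are independent samples $X_1,\dots,X_n\sim\bar\mu$ and $Y_1,\dots,Y_m\sim\bar\nu$, together with arbitrary positive estimates $\hat M_\mu,\hat M_\nu$ of the masses. The mass error is
\[
\Delta=|\hat M_\mu-M_\mu|+|\hat M_\nu-M_\nu|.
\]
The loss for each of $T_0$ and $\lambda_0$ is the squared $L^2(\mu)$ distance.

\section{Estimator design}

Both estimators are those of \cite{PII}. Fix $0<w_-<w_+$ with $w_-\le e^{-\varphi_0}\le w_+$, and set
\[
\Lambda(s,z)=\clip_{[w_-,w_+]}(e^{-s})\,e^{\|z\|^2/4},\qquad\text{so that}\qquad \lambda_0(x)=\Lambda\bigl(\varphi_0(x),x-T_0(x)\bigr).
\]

\subsection{Kernel-based estimator}

Let $\Omega=[0,1]^d$. For $k\in\mathbb N_0^d$, let $\eta_k$ be the function $\prod_r\cos(\pi k_rx_r)$ normalized in $L^2$. These functions form an orthonormal basis. Fix a smooth $\tau:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For a cutoff $L\ge1$, put
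\[
K_L(x,y)=\sum_k\tau_k\,\eta_k(x)\eta_k(y),\qquad \tau_k=\prod_{r=1}^d\tau(\pi^2k_r^2/L^2).
\]
The density estimates are $\tilde p=\frac1n\sum_iK_{L_n}(\cdot,X_i)$ and $\hat p=\tilde p_+/\int\tilde p_+$. Define $\tilde q$ and $\hat q$ in the same way from the $Y_j$, with cutoff $L_m$. Take any optimal pair $(\hat\varphi,\hat\psi)$ for $(\hat M_\mu\hat p\,dx,\hat M_\nu\hat q\,dx)$, and let
\[
\hat T(x)\in\argmin_{y\in\Omega}\{c(x,y)-\hat\psi(y)\},\qquad
\hat\lambda(x)=\Lambda\bigl(\hat\varphi(x),x-\hat T(x)\bigr).
\]

\subsection{Nearest-neighbor estimator}

Let $(\hat\gamma_{ij})$ be any optimal plan for the empirical measures scaled to the masses $\hat M_\mu$ and $\hat M_\nu$. Its row sums $\hat r_i$ are positive by \eqref{eq:opt}. On the Voronoi cell of $X_i$, the estimators $\hat T^{\mathrm{NN}}$ and $\hat\lambda^{\mathrm{NN}}$ take the values
\[
\hat T_i=\frac1{\hat r_i}\sum_j\hat\gamma_{ij}Y_j,\qquad
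\hat\lambda_i=\Lambda\bigl(-\log(n\hat r_i/\hat M_\mu),\,X_i-\hat T_i\bigr).
\]

\section{Minimax optimal rate}

\subsection{Basic assumptions}

\begin{assumption}[Curvature]\label{a:curv}
The potential $\varphi_0$ is twice continuously differentiable, and $\kappa I\preceq I-\nabla^2\varphi_0\preceq\kappa^{-1}I$ on $\Omega$ for some $\kappa\in(0,1)$.
\end{assumption}
\begin{assumption}[Positivity]\label{a:pos}
We have $0<\beta_{\min}\le p,q\le\beta_{\max}<\infty$ on $\Omega$.
\end{assumption}
For $f$ on $[0,1]^d$, let $\mathcal Ef$ be the extension to $\R^d$ that is even and $2$-periodic in each coordinate.
\begin{assumption}[Smoothness]\label{a:smooth}
We have $\Omega=[0,1]^d$, and $\mathcal Ep$ and $\mathcal Eq$ have $C^{\alpha-1}$ norm at most $M$, where $\alpha>1$.
\end{assumption}
These assumptions are taken from \cite{PII}. That paper also assumes that $\hat M_\mu/M_\mu$ and $\hat M_\nu/M_\nu$ are bounded below, which we do not need. Its bounds are stated with a quantity $a_n+b_m\ge\Ep\Delta$ in place of our $\Ep\Delta$.

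\subsection{Kernel-based estimator on the hypercube}

Take $L_n=n^{1/(d+2\alpha-2)}$, and similarly $L_m$. For $n\ge2$, define
\begin{equation}\label{eq:rate}
\rate_n=\begin{cases}n^{-1},&d=1,\\ (\log n)/n,&d=2,\\ n^{-2\alpha/(2\alpha-2+d)},&d\ge3,\end{cases}
\qquad\text{so that}\qquad
\rate_n\asymp\frac1n\sum_{1\le2^j\le L_n}2^{j(d-2)}.
\end{equation}
This dyadic sum will arise in both the upper and the lower bound.

\begin{theorem}[Upper bound]\label{thm:upper}
Under Assumptions~\ref{a:curv}--\ref{a:smooth}, there are $C$ and $N_0$, depending only on $d,\alpha,M,\beta_{\min},\beta_{\max},\kappa,w_\pm$ and $\tau$, such that for $n,m\ge N_0$,
\begin{align*}
\Ep\int\|\hat T-T_0\|^2\,d\mu&\le C(M_\mu\rate_n+M_\nu\rate_m),\\
\Ep\int|\hat\lambda-\lambda_0|^2\,d\mu&\le C(M_\mu\rate_n+M_\nu\rate_m+\Ep\Delta).
\end{align*}
\end{theorem}

\subsection{Proof outline for the upper bound}

Changing the masses only adds constants to the potentials, so we can work with probability measures. The theorem then reduces to the following deterministic estimate.

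\begin{proposition}[Stability of the potentials]\label{prop:stab}
Let Assumptions~\ref{a:curv} and~\ref{a:pos} hold, and let $p',q'\ge\beta_{\min}/2$ be bounded probability densities on $\Omega$. The optimal pairs $(\varphi,\psi)$ for $(p,q)$ and $(\varphi',\psi')$ for $(p',q')$ satisfy
\[
\|\varphi'-\varphi\|_{H^1}+\|\psi'-\psi\|_{H^1}\le C\bigl(\|p'-p\|_{H^{-1}}+\|q'-q\|_{H^{-1}}\bigr),
\]
where $C$ depends only on $D$, $\kappa$ and $\beta_{\min}$.
\end{proposition}

To prove it, we integrate the difference of the potentials against the two optimal plans (Appendix~\ref{app:stab}). The curvature of the true potential controls the gradient of this difference, and the monotonicity of $s\mapsto e^{-s}$ controls its values. No curvature is required of $\varphi'$. A bias-variance computation in the cosine basis bounds the right-hand side (Appendix~\ref{app:upper}).

\subsection{Minimax lower bound on the hypercube}

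Let $m=n$. As in \cite{PII}, the class $\mathcal U_\alpha(M,B,R)$ consists of the pairs $(\mu,\nu)$ with $M_\mu=1$ that satisfy Assumptions~\ref{a:curv}--\ref{a:smooth} with the given constants, and for which $\|T_0\|_{C^\alpha}+\|\lambda_0\|_{C^\alpha}\le B$ and $R^{-1}\le\lambda_0\le R$.

\begin{theorem}[Lower bound]\label{thm:lower}
For each $d\ge1$ and $\alpha>1$ there are $C_0>1$ and $c_0>0$ with the following property. If $M$, $B$, $R$, $\kappa^{-1}$, $\beta_{\min}^{-1}$ and $\beta_{\max}$ are all at least $C_0$, then for all large $n$,
\[
\inf_{\hat T}\sup_{\mathcal U_\alpha(M,B,R)}\Ep\int\|\hat T-T_0\|^2\,d\mu\ge c_0\rate_n,
\qquad
\inf_{\hat\lambda}\sup_{\mathcal U_\alpha(M,B,R)}\Ep\int|\hat\lambda-\lambda_0|^2\,d\mu\ge c_0\rate_n.
\]
The estimators may use both samples and the true masses.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Since $\rate_n\ge n^{-2\alpha/(2\alpha-2+d)}\vee n^{-1}$ for $n\ge3$, the theorem contains \cite[Theorem~5]{PII}, and it gains a factor $\log n$ when $d=2$. On this class one may take $w_-=R^{-1}e^{-d/4}$ and $w_+=R$, and then $M_\nu\asymp1$ by \eqref{eq:masses} below. So Theorem~\ref{thm:upper} holds uniformly over the class, and with known masses both minimax risks are of exact order $\rate_n$.

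\subsection{Nearest-neighbor estimator}

The next statement recovers \cite[Theorem~3]{PII}. It is not used for the minimax rate, and it is proved in Appendix~\ref{app:nn}. Let $\rate_n^{\mathrm{emp}}$ equal $n^{-1/2}$ if $d\le3$, $n^{-1/2}\log n$ if $d=4$, and $n^{-2/d}$ if $d\ge5$.

\begin{theorem}[Nearest-neighbor rate]\label{thm:nn}
Under Assumptions~\ref{a:curv} and~\ref{a:pos}, there is $C$, depending only on $\Omega,\kappa,\beta_{\min},\beta_{\max}$ and $w_\pm$, such that for all large $n,m$,
\begin{align*}
\Ep\int\|\hat T^{\mathrm{NN}}-T_0\|^2\,d\mu&\le C(\log n)(M_\mu\rate_n^{\mathrm{emp}}+M_\nu\rate_m^{\mathrm{emp}}),\\
\Ep\int|\hat\lambda^{\mathrm{NN}}-\lambda_0|^2\,d\mu&\le C(\log n)(M_\mu\rate_n^{\mathrm{emp}}+M_\nu\rate_m^{\mathrm{emp}})+C\,\Ep\Delta.
\end{align*}
\end{theorem}

\section{Conclusion}

The minimax rate for the transport-growth pair is the rate at which the densities can be estimated in $H^{-1}$. The optimality conditions \eqref{eq:opt} give both directions: compared across two problems they yield the upper bound, and solved for the source density they yield the hard instances. Like \cite{PII}, we rely on the curvature of the true potential. We have not treated the wavelet estimator or the estimation of the UOT value, which appear in the appendices of that paper.

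\appendix

\section{Related work}\label{app:related}

\paragraph{Statistical theory for UOT.} The closest work is \cite{PII}, to which the model, the estimators and the theorems are due, apart from the gain in dimension two. We keep and reprove several of its ingredients: the gap bound (Lemma~\ref{lem:gap}), the analysis of the density estimator (Lemma~\ref{lem:kde}), and the choice of a base potential with nonzero slope in the lower bound. The scaling rule in Lemma~\ref{lem:basic}(a) and a variant of Lemma~\ref{lem:basic}(c) also appear there. Vacher and Vialard \cite{VV} observed that the penalties make the semi-dual coercive in a full $H^1$ norm. Their estimate concerns strongly convex competitors, which plug-in potentials need not be.

\paragraph{Stability in balanced OT.} Deriving stability from the quadratic growth of the gap goes back to an argument of Ambrosio reported in \cite{Gig}. In \cite{MBNW,BM} the true gap is integrated against the estimated plan, as it is here, and is then bounded by Wasserstein distances. The coupling and the Voronoi argument in Appendix~\ref{app:nn} follow \cite{MBNW,PII}. Pairing a difference of potentials with a difference of measures is a standard device; see \cite{DM}. Energy estimates with $H^{-1}$ norms are obtained in \cite{CDK} by linearizing the Monge-Amp\`ere equation, which requires both problems to be regular.

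\paragraph{Lower bounds.} Indexing the hypotheses by potentials follows \cite{HR}, and the averaging argument is Assouad's \cite[Chapter~2]{Tsy}. Park, Moon and Kim \cite{PMK} used perturbations at many scales to obtain the logarithmic factor in dimension two for Wasserstein estimation. They also obtained it for conditional Brenier maps, through inverse potentials. Our family is of the same kind, since it uses all scales and transports onto the uniform measure. The step specific to the growth map is the cancellation in \eqref{eq:sep}.

\section{Stability bound}\label{app:stab}

\subsection{Elementary properties of the potentials}

Call a pair \emph{conjugate} if $\varphi=\psi^c$ and $\psi=\varphi^c$.

\begin{lemma}\label{lem:basic}
Let $(\gamma,\varphi,\psi)$ be an optimal triple for $(\mu,\nu)$.
\begin{enumerate}
\item[(a)] For $A_0,A_1>0$ and $t=\frac12\log(A_0/A_1)$, the triple $(\sqrt{A_0A_1}\,\gamma,\varphi+t,\psi-t)$ is optimal for $(A_0\mu,A_1\nu)$.
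\item[(b)] The pair is unique if $\mu$ and $\nu$ have full support, and it can always be chosen conjugate. A conjugate pair is $D$-Lipschitz. If $\varphi$ is differentiable at an interior point $x$ and $\varphi(x)+\psi(y)=c(x,y)$, then $y=x-\nabla\varphi(x)$. The symmetric statement holds for $\psi$.
\item[(c)] If $\mu,\nu$ are probability measures and the pair is conjugate, then $|\varphi|,|\psi|\le D^2/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The new triple satisfies \eqref{eq:opt}.

(b) By \eqref{eq:opt} and continuity, $\gamma$ determines every optimal pair on the supports of $\mu$ and $\nu$. The conjugate pair $(\varphi^{cc},\varphi^c)$ is feasible and dominates $(\varphi,\psi)$, so it is optimal. A $c$-transform is a minimum of $D$-Lipschitz functions. Finally, $c(\cdot,y)-\varphi$ is minimal at $x$, so its gradient vanishes there.

(c) The marginals of $\gamma$ have equal mass, so $\int e^{-\varphi}d\mu=\int e^{-\psi}d\nu$ and $\min\varphi\le\max\psi$. Conjugacy and $c\ge0$ give $\min\varphi\ge-\max\psi$. Hence $\max\psi\ge0$, and by symmetry $\max\varphi\ge0$. Feasibility gives $\max\varphi+\max\psi\le D^2/2$. So both maxima are at most $D^2/2$, and both minima are at least $-D^2/2$.
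\end{proof}

Except in Appendix~\ref{app:lower}, Assumptions~\ref{a:curv} and~\ref{a:pos} are now in force, and $(\gamma,\varphi,\psi)$ is an optimal triple for the \emph{normalized} measures $(\bar\mu,\bar\nu)$. By (a), $\varphi_0=\varphi+t$ with $t=\frac12\log(M_\mu/M_\nu)$, so $T_0(x)=x-\nabla\varphi(x)$. Define the gap
\[
G(x,y)=c(x,y)-\varphi(x)-\psi(y)\ge0.
\]

\begin{lemma}\label{lem:gap}
The map $T_0$ is a bijection of $\Omega$, and with constants depending only on $\kappa$,
\[
G(x,y)\asymp\|x-T_0^{-1}(y)\|^2\asymp\|y-T_0(x)\|^2,\qquad x,y\in\Omega.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:opt} and Lemma~\ref{lem:basic}(b), $y=T_0(x)$ and $G(x,y)=0$ hold $\gamma$-a.e. Both marginals of $\gamma$ have full support and $T_0$ is continuous, so $T_0(\Omega)=\Omega$ and $G(z,T_0(z))=0$ for all $z$. Assumption~\ref{a:curv} gives $\kappa\|x-z\|\le\|T_0(x)-T_0(z)\|\le\kappa^{-1}\|x-z\|$. This proves injectivity and the second comparison. For $y=T_0(z)$, the function $G(\cdot,y)$ and its gradient $T_0-y$ vanish at $z$, and its Hessian lies between $\kappa I$ and $\kappa^{-1}I$. Taylor's formula gives the first comparison.
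\end{proof}

\subsection{The identity and the proof of Proposition~\ref{prop:stab}}\label{app:identity}

Let $(\gamma',\varphi',\psi')$ be an optimal triple, with conjugate pair, for arbitrary probability measures $(\mu',\nu')$ on $\Omega$. Put $u=\varphi'-\varphi$ and $v=\psi'-\psi$. Feasibility and \eqref{eq:opt} say that
\begin{equation}\label{eq:uv}
u(x)+v(y)\le G(x,y),\qquad\text{with equality $\gamma'$-a.e.}
\end{equation}
Integration against $\gamma'$ gives $\int G\,d\gamma'=\int ue^{-\varphi'}d\mu'+\int ve^{-\psi'}d\nu'$. Equivalently,
\begin{equation}\label{eq:identity}
\int G\,d\gamma'+\int u\,(e^{-\varphi}-e^{-\varphi'})\,d\mu'+\int v\,(e^{-\psi}-e^{-\psi'})\,d\nu'
=\int ue^{-\varphi}\,d\mu'+\int ve^{-\psi}\,d\nu'\eqqcolon S.
\end{equation}
By Lemma~\ref{lem:basic}(c) and the mean value theorem, $u\,(e^{-\varphi}-e^{-\varphi'})\ge e^{-D^2/2}u^2$, and likewise for $v$. Therefore
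\begin{equation}\label{eq:energy}
\int G\,d\gamma'+\int u^2\,d\mu'+\int v^2\,d\nu'\lesssim S.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
Take $\mu'=p'dx$ and $\nu'=q'dx$. All four potentials are differentiable a.e., and the marginals of $\gamma'$ have densities. So Lemma~\ref{lem:basic}(b), applied to both pairs, gives
\[
y-T_0(x)=-\nabla u(x),\qquad x-T_0^{-1}(y)=-\nabla v(y)\qquad\text{for $\gamma'$-a.e. }(x,y).
\]
By Lemma~\ref{lem:gap}, $G(x,y)\gtrsim\|\nabla u(x)\|^2+\|\nabla v(y)\|^2$ at these points. The densities of $\mu',\nu',\gamma_0',\gamma_1'$ are at least $e^{-D^2/2}\beta_{\min}/2$, so \eqref{eq:energy} yields
\[
\|u\|_{H^1}^2+\|v\|_{H^1}^2\lesssim S.
\]
Next integrate \eqref{eq:uv} against $\gamma$. Since $G=0$ $\gamma$-a.e., we get $\langle ue^{-\varphi},p\rangle+\langle ve^{-\psi},q\rangle\le0$. Hence
\[
S\le\langle ue^{-\varphi},p'-p\rangle+\langle ve^{-\psi},q'-q\rangle
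\lesssim\|u\|_{H^1}\|p'-p\|_{H^{-1}}+\|v\|_{H^1}\|q'-q\|_{H^{-1}},
\]
because $e^{-\varphi}$ and $e^{-\psi}$ are bounded and Lipschitz, with constants depending only on $D$. The last two displays prove the proposition.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

\subsection{The kernel density estimator}

\begin{lemma}\label{lem:kde}
Under Assumptions~\ref{a:pos} and~\ref{a:smooth}, $\Ep\|\tilde p-p\|_{H^{-1}}^2\lesssim\rate_n$ and $\Pp(\min\tilde p<\beta_{\min}/2)\lesssim1/n$ for $n\ge N_0$. The same holds for $\tilde q$, with $m$ in place of $n$.
\end{lemma}

\begin{proof}
Write $L=L_n$ and $p_L=\Ep\tilde p=\sum_k\tau_k\langle p,\eta_k\rangle\eta_k$. For Lipschitz $w$, integration by parts gives $\langle w,\eta_k\rangle_{H^1}=(1+\pi^2\|k\|^2)\langle w,\eta_k\rangle$. Thus the $\eta_k$ are orthogonal in $H^1$, and Bessel's inequality gives $\sum_k(1+\pi^2\|k\|^2)\langle w,\eta_k\rangle^2\le\|w\|_{H^1}^2$. By Cauchy-Schwarz,
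\begin{equation}\label{eq:spectral}
\|f\|_{H^{-1}}^2\le\sum_k\frac{\langle f,\eta_k\rangle^2}{1+\pi^2\|k\|^2},\qquad f\in L^2.
\end{equation}

\emph{Bias.} Let $\varpi$ be the Schwartz function with $\int\varpi(z)e^{-i\xi\cdot z}dz=\prod_r\tau(\xi_r^2)$. Comparing Fourier coefficients shows that $p_L(x)=\int_{\R^d}\mathcal Ep(x-z/L)\varpi(z)\,dz$. Since $\tau=1$ near $0$, the function $\varpi$ has integral one and all its other moments vanish. Taylor's formula then gives $\|p_L-p\|_\infty\lesssim L^{1-\alpha}$. The coefficients of $p_L-p$ vanish for $\pi\|k\|\le L$, so by \eqref{eq:spectral},
\[
\|p_L-p\|_{H^{-1}}^2\le L^{-2}\|p_L-p\|_{L^2}^2\lesssim L^{-2\alpha}=L^{d-2}/n\lesssim\rate_n.
\]

\emph{Variance.} The $k$th coefficient of $\tilde p$ has variance at most $\beta_{\max}/n$, and it is zero if $\max_rk_r>L$. Group the indices $k\ne0$ by $2^j\le\max_rk_r<2^{j+1}$. Then \eqref{eq:spectral} and \eqref{eq:rate} give
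\[
\Ep\|\tilde p-p_L\|_{H^{-1}}^2\lesssim\frac1n\sum_{1\le2^j\le L}2^{j(d-2)}\asymp\rate_n.
\]

\emph{Positivity.} The kernel has $O(L^d)$ terms, so $|K_L|\lesssim L^d$ and $\|\nabla_xK_L\|\lesssim L^{d+1}$. By orthonormality, $\Ep K_L(x,X_1)^2\lesssim L^d$. For each $x$, Bernstein's inequality bounds $\Pp(|\tilde p(x)-p_L(x)|>\beta_{\min}/8)$ by $2e^{-c_1n/L^d}$, with a constant $c_1>0$. The function $\tilde p-p_L$ varies by at most $\beta_{\min}/8$ on each cell of a grid with $O(L^{d(d+1)})$ cells. Since $n/L^d=L^{2\alpha-2}$ is a positive power of $n$,
\[
\Pp(\|\tilde p-p_L\|_\infty>\beta_{\min}/4)\lesssim L^{d(d+1)}e^{-c_1n/L^d}\lesssim1/n.
\]
It remains to choose $N_0$ so that $\|p_L-p\|_\infty\le\beta_{\min}/4$ for $n\ge N_0$.
\end{proof}

\subsection{Proof of the upper bound}

We first dispose of the masses. Recall that $\varphi_0=\varphi+t$. Since $|\varphi|\le D^2/2$ and $w_-\le e^{-\varphi_0}\le w_+$, we have $|t|\lesssim1$, that is,
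\begin{equation}\label{eq:masses}
M_\mu\asymp M_\nu.
\end{equation}
Put $\hat t=\frac12\log(\hat M_\mu/\hat M_\nu)$. The inequality $\min\{1,|\log r|\}\le2|r-1|$ for $r>0$, together with \eqref{eq:masses}, gives $\min\{1,|\hat t-t|^2\}\lesssim\Delta/M_\mu$. The function $\Lambda$ is bounded and Lipschitz on $\R\times\{\|z\|\le D\}$. Hence, for all $s\in\R$ and $x,y\in\Omega$,
\begin{equation}\label{eq:growth}
|\Lambda(s+\hat t,x-y)-\lambda_0(x)|^2\lesssim|s-\varphi(x)|^2+\|y-T_0(x)\|^2+\Delta/M_\mu.
\end{equation}

Now let $\mathcal G$ be the event that $\tilde p,\tilde q\ge\beta_{\min}/2$ on $\Omega$. On $\mathcal G$ we have $\hat p=\tilde p$ and $\hat q=\tilde q$, because $\tilde p$ and $\tilde q$ integrate to one. Let $(\varphi',\psi')$ be the optimal pair for these two densities. By Lemma~\ref{lem:basic}(a) and (b), $\hat\varphi=\varphi'+\hat t$ and $\hat T(x)=x-\nabla\varphi'(x)$ a.e. Using $p\le\beta_{\max}$ and \eqref{eq:growth}, we obtain on $\mathcal G$
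\[
\int\|\hat T-T_0\|^2\,d\mu\lesssim M_\mu\|\varphi'-\varphi\|_{H^1}^2,\qquad
\int|\hat\lambda-\lambda_0|^2\,d\mu\lesssim M_\mu\|\varphi'-\varphi\|_{H^1}^2+\Delta.
\]
Proposition~\ref{prop:stab} and Lemma~\ref{lem:kde} give $\Ep[\mathbf 1_{\mathcal G}\|\varphi'-\varphi\|_{H^1}^2]\lesssim\rate_n+\rate_m$. Off $\mathcal G$, both losses are $O(M_\mu)$, and $\Pp(\mathcal G^c)\lesssim n^{-1}+m^{-1}\lesssim\rate_n+\rate_m$. Taking expectations and using \eqref{eq:masses} proves the theorem. \qed

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Here $\Omega=[0,1]^d$ and $L=L_n\ge4$. Constants depend only on $d$ and $\alpha$. In particular, they do not depend on the parameter $\epsilon\in(0,1)$, which we choose small in terms of $d$ and $\alpha$.

\subsection{Bumps and test functions}

Fix $g\in C_c^\infty((-\frac12,\frac12)^d)$ that is even in $z_1$ and satisfies $\int\partial_1g(z)\sign(z_1)\,dz=1$. A suitable multiple of a radial bump will do. Let $\mathcal Q$ be the set of dyadic cubes $Q\subset[\frac14,\frac34]^d$ with side $h_Q\ge1/L$. Writing $x_Q$ for the center of $Q$, set
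\[
g_Q(x)=h_Q^{2-d/2}\,g\Bigl(\frac{x-x_Q}{h_Q}\Bigr),\qquad
e_Q(x)=h_Q^{-d/2}\sign\bigl((x-x_Q)_1\bigr)\mathbf 1_Q(x).
\]
The $e_Q$ are Haar functions. They are orthonormal, since each has mean zero and is a.e.\ constant on every smaller dyadic cube. By symmetry and scaling,
\begin{equation}\label{eq:haar}
\langle1,e_Q\rangle=\langle g_Q,e_Q\rangle=0,\qquad
\langle\partial_1g_Q,e_Q\rangle=h_Q,\qquad
\|\nabla^kg_Q\|_{L^2}\lesssim h_Q^{2-k}\quad(k=0,1,2).
\end{equation}

\subsection{The hypotheses}

Fix $\phi_*\in C_c^\infty((0,1)^d)$ with $\phi_*(x)=ax_1$ on $[\frac14,\frac34]^d$ for some $a>0$, scaled so that $\|\nabla^2\phi_*\|_{\mathrm{op}}\le\frac14$. For $\omega\in\{0,1\}^{\mathcal Q}$, let
\[
\phi_\omega=\phi_*+\delta\sum_{Q\in\mathcal Q}\omega_Qg_Q,\qquad\delta=\epsilon/\sqrt n.
\]
Bumps of the same side $h$ have disjoint supports. Any sum of them therefore has $k$th derivatives $O(h^{2-d/2-k})$ for each fixed $k$, and hence $C^{\alpha+1}$ norm $O(h^{1-\alpha-d/2})$. Summing this geometric series over dyadic $h\ge1/L$ gives
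\begin{equation}\label{eq:holder}
\|\phi_\omega-\phi_*\|_{C^{\alpha+1}}\lesssim\delta L^{\alpha-1+d/2}=\epsilon.
\end{equation}
For small $\epsilon$ we thus have $\|\nabla^2\phi_\omega\|_{\mathrm{op}}\le\frac12$. Then $T_\omega=\mathrm{id}-\nabla\phi_\omega$ is a diffeomorphism of $\R^d$. It fixes every point outside $\Omega$, so it maps $\Omega$ onto itself. Under hypothesis $\omega$, the target is $\nu=dx$ and the source is $\mu=p_\omega\,dx$, where
\[
p_\omega=\rho_\omega/Z_\omega,\qquad
\rho_\omega=\exp\bigl(2\phi_\omega-\tfrac12\|\nabla\phi_\omega\|^2\bigr)\det(I-\nabla^2\phi_\omega),\qquad
Z_\omega=\int_\Omega\rho_\omega.
\]
Both masses equal one, so they carry no information about $\omega$.

To identify the solution, put $\varphi=\phi_\omega-\frac12\log Z_\omega$ and $\psi=\varphi^c$. The convex function $c(\cdot,T_\omega(x))-\varphi$ has a critical point at $x$, so $\psi(T_\omega(x))=c(x,T_\omega(x))-\varphi(x)$. The definition of $p_\omega$ therefore reads $e^{-\varphi}p_\omega=e^{-\psi\circ T_\omega}\det\nabla T_\omega$. By a change of variables, the plan $(\mathrm{id},T_\omega)_\#(e^{-\varphi}\mu)$ and the pair $(\varphi,\psi)$ satisfy \eqref{eq:opt}. So the transport-growth pair \eqref{eq:pair} is $(T_\omega,\lambda_\omega)$, with
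\[
\log\lambda_\omega=-\phi_\omega+\tfrac14\|\nabla\phi_\omega\|^2+\tfrac12\log Z_\omega.
\]

Assumption~\ref{a:curv} holds with $\kappa=\frac12$, and $\rho_\omega\asymp Z_\omega\asymp p_\omega\asymp\lambda_\omega\asymp1$. By \eqref{eq:holder}, $T_\omega$ and $\lambda_\omega$ are uniformly bounded in $C^\alpha$, and $p_\omega$ is uniformly bounded in $C^{\alpha-1}$. So is $\mathcal Ep_\omega$, because $p_\omega$ is constant on a fixed neighborhood of $\partial\Omega$. Thus all hypotheses lie in $\mathcal U_\alpha(M,B,R)$, and $C_0^{-1}\le\lambda_\omega\le C_0$, if $C_0$ is large enough.

\subsection{Neighboring hypotheses}

Let $\omega'$ be obtained from $\omega$ by changing $\omega_Q$ from $0$ to $1$, so that $\phi_{\omega'}-\phi_\omega=\delta g_Q$.

\emph{The laws are close.} The function $\rho_\omega$ depends smoothly on the bounded triple $(\phi_\omega,\nabla\phi_\omega,\nabla^2\phi_\omega)$. Hence \eqref{eq:haar} gives $|Z_{\omega'}-Z_\omega|\le\|\rho_{\omega'}-\rho_\omega\|_{L^2}\lesssim\delta$, and so $\|p_{\omega'}-p_\omega\|_{L^2}\lesssim\delta$. The laws of the data satisfy
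\[
\KL(\Pp_{\omega'}\mid\Pp_\omega)\le n\int\frac{(p_{\omega'}-p_\omega)^2}{p_\omega}\lesssim\epsilon^2.
\]
For small $\epsilon$, Pinsker's inequality shows that $\Pp_\omega\wedge\Pp_{\omega'}$ has mass at least $\frac12$.

\emph{The Haar coefficients differ.} By \eqref{eq:haar}, the first coordinates of the transport maps satisfy $\langle(T_{\omega'}-T_\omega)_1,e_Q\rangle=-\delta h_Q$. For the growth maps,
\[
\log\lambda_{\omega'}-\log\lambda_\omega=-\delta g_Q+\tfrac\delta4\nabla(\phi_\omega+\phi_{\omega'})\cdot\nabla g_Q+\text{constant}.
\]
The first and last terms are orthogonal to $e_Q$. On $Q$, \eqref{eq:holder} gives $\nabla(\phi_\omega+\phi_{\omega'})=(2a,0,\dots,0)+O(\epsilon)$. By \eqref{eq:haar} and Cauchy-Schwarz, for small $\epsilon$,
\begin{equation}\label{eq:sep}
\langle\log\lambda_{\omega'}-\log\lambda_\omega,e_Q\rangle=\delta h_Q\bigl(\tfrac a2+O(\epsilon)\bigr)\ge\tfrac a4\delta h_Q.
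\end{equation}

\subsection{Averaging over the hypotheses}

For the transport map, let $F_\omega=(T_\omega)_1$ and $\hat F=\clip_{[0,1]}(\hat T)_1$. For the growth map, let $F_\omega=\log\lambda_\omega$ and $\hat F=\log\clip_{[1/C_0,C_0]}\hat\lambda$. In both cases the loss in the theorem is at least a constant times $\|\hat F-F_\omega\|_{L^2}^2$.

For neighbors $\omega,\omega'$ as above, integrate the inequality $(s-r)^2+(s-r')^2\ge\frac12(r-r')^2$, with $s=\langle\hat F,e_Q\rangle$, against $\Pp_\omega\wedge\Pp_{\omega'}$. This gives
\[
\Ep_\omega\langle\hat F-F_\omega,e_Q\rangle^2+\Ep_{\omega'}\langle\hat F-F_{\omega'},e_Q\rangle^2
\ge\tfrac14\langle F_{\omega'}-F_\omega,e_Q\rangle^2\gtrsim\delta^2h_Q^2.
\]
For each $Q$, the hypotheses split into such pairs. For $4\le2^j\le L$, there are $2^{(j-1)d}$ cubes of side $2^{-j}$ in $\mathcal Q$. Bessel's inequality and \eqref{eq:rate} now give
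\[
\max_\omega\Ep_\omega\|\hat F-F_\omega\|_{L^2}^2
\ge\sum_{Q}2^{-|\mathcal Q|}\sum_\omega\Ep_\omega\langle\hat F-F_\omega,e_Q\rangle^2
\gtrsim\frac{\epsilon^2}n\sum_{4\le2^j\le L}2^{j(d-2)}\asymp\epsilon^2\rate_n.
\]
Since $\epsilon$ depends only on $d$ and $\alpha$, both lower bounds follow. \qed

\section{Proof of Theorem~\ref{thm:nn}}\label{app:nn}

Apply Appendix~\ref{app:identity} to the empirical probability measures $\mu',\nu'$. By Lemma~\ref{lem:basic}(a), we may take $\gamma'=\hat\gamma/(\hat M_\mu\hat M_\nu)^{1/2}$. Since $\bar\mu$ and $\bar\nu$ have densities, there are optimal maps $U$ from $\bar\mu$ to $\mu'$ and $V$ from $\bar\nu$ to $\nu'$ for the balanced quadratic problem \cite{Bre}. Put
\[
W^2=\int\|U(x)-x\|^2\,d\bar\mu+\int\|V(y)-y\|^2\,d\bar\nu.
\]
Each term is the squared Wasserstein distance from a compactly supported law to its empirical measure, so $\Ep W^2\lesssim\rate_n^{\mathrm{emp}}+\rate_m^{\mathrm{emp}}$ by \cite[Theorem~1]{FG}.

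\emph{Error at the sample points.} If $y=T_0(x)$, then $G(U(x),V(y))\lesssim\|U(x)-x\|^2+\|V(y)-y\|^2$, by Lemma~\ref{lem:gap} and because $T_0$ is Lipschitz. Evaluate \eqref{eq:uv} at $(U(x),V(y))$ and integrate against $\gamma$:
\[
\int(u\circ U)\,e^{-\varphi}\,d\bar\mu+\int(v\circ V)\,e^{-\psi}\,d\bar\nu\lesssim W^2.
\]
Replacing $\varphi$ and $\psi$ by $\varphi\circ U$ and $\psi\circ V$ turns the left-hand side into $S$. As $e^{-\varphi}$ and $e^{-\psi}$ are Lipschitz, Cauchy-Schwarz gives $S\lesssim W^2+W(\|u\|_{L^2(\mu')}+\|v\|_{L^2(\nu')})$. With \eqref{eq:energy} and Young's inequality, we obtain $\int G\,d\gamma'+\int u^2\,d\mu'\lesssim W^2$. The $X_i$ are a.s.\ distinct, so the row sums of $\gamma'$ are $e^{-\varphi'(X_i)}/n\asymp1/n$. Lemma~\ref{lem:gap} and Jensen's inequality in each row give
\begin{equation}\label{eq:insample}
\frac1n\sum_{i=1}^n\Bigl(\|\hat T_i-T_0(X_i)\|^2+u(X_i)^2\Bigr)\lesssim W^2.
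\end{equation}
Moreover $\hat\lambda_i=\Lambda(\varphi'(X_i)+\hat t,X_i-\hat T_i)$. The proofs of \eqref{eq:masses} and \eqref{eq:growth} hold for general $\Omega$. So, up to a constant, $|\hat\lambda_i-\lambda_0(X_i)|^2$ is at most the $i$th summand in \eqref{eq:insample} plus $\Delta/M_\mu$.

\emph{Extension to $\Omega$.} For $x\in\Omega$ and $r\le D$, the ball of radius $r$ about $x$ contains $x+(r/D)(\Omega-x)\subset\Omega$, so it has $\bar\mu$-mass $\gtrsim r^d$. Take $r^d=C_1(\log n)/n$ with $C_1$ large, and an $r$-net of $\Omega$ with $O(r^{-d})$ points. By a union bound, with probability $1-O(1/n)$ each point of the net is within $r$ of some $X_i$. On this event the cell of each $X_i$ lies within $2r$ of $X_i$, and so has $\bar\mu$-mass $O((\log n)/n)$. Both $T_0$ and $\lambda_0$ are Lipschitz, so summing over the cells gives
\[
\int\|\hat T^{\mathrm{NN}}-T_0\|^2\,d\bar\mu\lesssim W^2\log n+r^2,\qquad
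\int|\hat\lambda^{\mathrm{NN}}-\lambda_0|^2\,d\bar\mu\lesssim W^2\log n+r^2+\frac{\Delta}{M_\mu}.
\]
Off this event both integrals are bounded. Since $r^2+1/n\lesssim\rate_n^{\mathrm{emp}}\log n$, the theorem follows by taking expectations, multiplying by $M_\mu$, and using \eqref{eq:masses}. \qed

\end{document}
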